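\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=green]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tal}{\widetilde{\alpha}}
\newcommand{\tbe}{\widetilde{\beta}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\begin{document}

\title[Double Affine Cocovers]{A Short Proof of the Classification of Double Affine Cocovers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Welch \cite{W1} described the cocovers of a sufficiently regular element of the double affine Weyl semigroup by edges of the affine quantum Bruhat graph. We derive her theorem directly from the definition of the Bruhat order, under a slightly weaker regularity hypothesis. The proof rests on one counting identity and a doubling argument, and it uses neither the length difference formula nor the grading theorem of Muthiah and Orr \cite{MO}.

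\section{Introduction}

Let $W$ be the double affine Weyl semigroup of an irreducible, simply laced finite root system. Its Bruhat order was defined by Braverman, Kazhdan, and Patnaik \cite{BKP} and shown to be antisymmetric by Muthiah \cite{M}. Reduced words are not available in $W$, so the covering relations have to be found by other means.

For affine Weyl groups, Lam and Shimozono \cite{LS} and Mili\'cevi\'c \cite{Mi} matched the cocovers of a very regular element with edges of the quantum Bruhat graph. Welch \cite[Theorem 1.2]{W1} proved the double affine analogue. Her result is the following theorem with the hypothesis $\langle \zeta, \alpha_i \rangle > 2$.

\begin{thm}(Theorem \ref{main} below)
Suppose that $\langle \zeta, \alpha_i \rangle \geq 2$ for every affine simple root $\alpha_i$. Take $v, w \in W_{\aff}$ and a positive double affine root $\alpha = -v\tal + j\pi$, and put $x = X^{v\zeta}w$. The element $s_\alpha x$ is a cocover of $x$ exactly in the following cases:
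\begin{enumerate}
\item $j = 0$ and $\ell(v) = \ell(v s_{\tal}) + 1$;
\item $j = 1$ and $\ell(v) = \ell(v s_{\tal}) + 1 - \langle \tal, 2\rho \rangle$;
\item $j = \langle \zeta, \tal \rangle$ and $\ell(w^{-1} v s_{\tal}) = \ell(w^{-1} v) + 1$;
\item $j = \langle \zeta, \tal \rangle - 1$ and $\ell(w^{-1} v s_{\tal}) = \ell(w^{-1} v) + 1 - \langle \tal, 2\rho \rangle$.
\end{enumerate}
\end{thm}

Welch's proof starts from the two main theorems of Muthiah and Orr \cite{MO}. The first says that the length drop from $x$ to $s_\alpha x < x$ is the size of a set of roots $L_{x,\alpha}$. It is proved by comparing two infinite inversion sets. The second says that a cocover has length drop one. It is proved by reduction to explicit computations for affine $SL_2$. Welch then restricts $j$ by studying the corners of certain planar regions, an approach she credits to Muthiah, and computes the length in each of four cases. Later Philippe \cite{P} proved the grading theorem and classified all covers in every Kac--Moody type, using relative Bruhat orders and several families of explicit chains.

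Our proof uses none of these results. It has three steps.
\begin{itemize}
\item The quantities appearing in (1)--(4) are finite sums of nonnegative terms (Lemma \ref{sum}). This already shows that the four conditions give cocovers.
\item If $s_\alpha x$ is a cocover, then $L_{x,\alpha}$ is stable under $\beta \mapsto -s_\beta \alpha$. This map doubles $\beta - \alpha$, which forces $L_{x,\alpha} = \{\alpha\}$ (Lemma \ref{double}).
\item If the sum exceeds one, its terms exhibit a second element of $L_{x,\alpha}$. This shows that there are no other cocovers.
\end{itemize}
The doubling argument is the main new ingredient; it takes the place of the grading theorem. Earlier ideas are credited where they appear. The same lemmas recover Welch's finiteness result \cite{W1, W2}, which H\'ebert and Philippe \cite{HP} have extended to other types.

\begin{cor}(Corollary \ref{finite} below)
An element of $W$ of positive level has finitely many cocovers, and the Bruhat intervals below it are finite.
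\end{cor}

In the last section we check that the argument works in any Kac--Moody type. Combined with the length difference formula of \cite{MO}, it also gives a short proof of Philippe's grading theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

Our conventions are those of \cite{W1}. Fix an irreducible, simply laced finite root system $\Phi_{\fin}$ with weight lattice $P_{\fin}$. The \textbf{affine roots} are the elements $\tal = \nu + r\delta$ with $\nu \in \Phi_{\fin}$ and $r \in \Z$, and the simple ones are $\alpha_0, \dotsc, \alpha_n$. The affine Weyl group $W_{\aff}$ acts on $X = P_{\fin} \oplus \Z\delta \oplus \Z\Lambda_0$ and preserves the usual symmetric pairing, normalized by $\langle \tal, \tal \rangle = 2$. The \textbf{level} of $\mu \in X$ is $\langle \mu, \delta \rangle$. We fix $\rho$ with $\langle \alpha_i, \rho \rangle = 1$ for all $i$.

For $z \in W_{\aff}$ put $\Inv(z) = \{\tbe > 0 : z\tbe < 0\}$. We use the textbook formulas \cite[Section 1.3]{Ku}
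\begin{equation}\label{standard}
\ell(z) = |\Inv(z)|, \qquad \rho - z^{-1}\rho = \sum_{\tbe \in \Inv(z)} \tbe.
\end{equation}

The \textbf{Tits cone} $\mathcal{T} \subset X$ consists of the $W_{\aff}$-conjugates of dominant weights, and $W = \mathcal{T} \rtimes W_{\aff}$. Elements of $W$ are written $X^\mu w$, and the level of $X^\mu w$ is that of $\mu$. As in \cite{W1}, we order only the elements of positive level. All weights of positive level lie in $\mathcal{T}$.

\subsection{Roots and Reflections}

A \textbf{double affine root} is a formal sum $\tal + j\pi$ with $\tal$ an affine root and $j \in \Z$. Put $\chi(\tal) = 1$ if $\tal > 0$ and $\chi(\tal) = 0$ if $\tal < 0$. Positivity is lexicographic:
$$\tal + j\pi > 0 \iff j \geq \chi(-\tal).$$
The action of the group $X \rtimes W_{\aff}$ on these roots, and the reflections in this group, are given by
$$X^\mu w(\tal + j\pi) = w\tal + (j - \langle \mu, w\tal \rangle)\pi, \qquad s_{\tal + j\pi} = X^{-j\tal}s_{\tal}.$$
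Two roots are paired through their finite parts. We have $s_\alpha \beta = \beta - \langle \alpha, \beta \rangle \alpha$ and $g s_\alpha g^{-1} = s_{g\alpha}$.

Once a root $\alpha$ has been fixed, we write $\beta' = -s_\alpha \beta$, so that
\begin{equation}\label{prime}
\beta + \beta' = \langle \alpha, \beta \rangle \alpha.
\end{equation}
In particular, \emph{if $\alpha$, $\beta$, and $\beta'$ are positive, then $\langle \alpha, \beta \rangle \geq 1$}. The same applies to affine roots, with $\tbe' = -s_{\tal}\tbe$.

\subsection{Length Function}

A \textbf{factorization} of $x \in W$ is an expression $x = vX^\mu u^{-1}$ with $v, u \in W_{\aff}$. Its \textbf{value} is
$$\ell(v) + \langle \mu, 2\rho \rangle - \ell(u).$$
Let $h(x)$ be the largest value of a factorization of $x$. For affine Weyl groups this maximum is the length, by Schremmer's theory of length positive elements \cite[Section 2]{S}; Dean \cite{D} has used that theory in the double affine setting. We simply take $h$ as our substitute for length, and we never need to compare it with the length function of \cite{M, MO}.

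\begin{lem}\label{max}
The maximum $h(x)$ exists. If $x = vX^\zeta u^{-1}$ with $\zeta$ dominant and regular, then this factorization attains it.
\end{lem}

\begin{proof}
Write $x = vX^\zeta u^{-1}$ with $\zeta$ dominant. The factorizations of $x$ are $(vz)X^{z^{-1}\zeta}(uz)^{-1}$ for $z \in W_{\aff}$, and by \eqref{standard} their values are
$$\langle \zeta, 2\rho \rangle + \ell(vz) - \ell(uz) - 2\sum_{\tbe \in \Inv(z^{-1})} \langle \zeta, \tbe \rangle.$$
These numbers differ by integers and are at most $\langle \zeta, 2\rho \rangle + \ell(vu^{-1})$, so there is a largest one. If $\zeta$ is regular, the sum is at least $\ell(z)$. Since $\ell(vz) - \ell(uz) \leq \ell(v) - \ell(u) + 2\ell(z)$, the maximum then occurs at $z = 1$.
\end{proof}

\subsection{Bruhat Order}

For $x \in W$ put $I(x) = \{\alpha > 0 : x^{-1}\alpha < 0\}$. The \textbf{Bruhat order} is generated by the relations $s_\alpha x < x$ for $\alpha \in I(x)$. Equivalently, $x < s_\alpha x$ when $\alpha$ and $x^{-1}\alpha$ have the same sign. We call $y$ a \textbf{cocover} of $x$ if $y < x$ and nothing lies strictly between them.

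Let $x = vX^\mu u^{-1}$ and $\alpha = -v\tal + j\pi$, and put $k = \langle \mu, \tal \rangle - j$. The definitions give
\begin{equation}\label{image}
-x^{-1}\alpha = u\tal + k\pi = -(us_{\tal})\tal + k\pi,
\end{equation}
and therefore
\begin{equation}\label{member}
\alpha \in I(x) \iff j \geq \chi(v\tal) \ \text{ and } \ k \geq \chi(-u\tal).
\end{equation}
As in \cite{LS, Mi, W1}, we write $s_\alpha x = vX^{j\tal}s_{\tal}X^\mu u^{-1}$ in two ways, by moving $s_{\tal}$ to the left or to the right:
\begin{equation}\label{two}
s_\alpha x = (vs_{\tal})X^{\mu - j\tal}u^{-1} = vX^{\mu - k\tal}(us_{\tal})^{-1}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Direct Method for Classifying Cocovers}

\subsection{Quantum Bruhat Graphs}

Define
$$D(v, \tal, j) = \ell(v) - \ell(vs_{\tal}) + j\langle \tal, 2\rho \rangle.$$
Passing from $vX^\mu u^{-1}$ to the two factorizations in \eqref{two} lowers the value by
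\begin{equation}\label{AB}
A = D(v, \tal, j) \qquad \text{and} \qquad B = D(us_{\tal}, \tal, k),
\end{equation}
respectively. For $\tal > 0$, the quantum Bruhat graph of $W_{\aff}$ has an edge $vs_{\tal} \to v$ exactly when $D(v, \tal, j) = 1$ with $j = 0$ or $j = 1$.

The next lemma combines two familiar counts over $\Inv(s_{\tal})$; compare \cite[Sections 3 and 4]{MO} and \cite[Section 3.1]{S}.

\begin{lem}\label{sum}
Let $\tal > 0$ and $\alpha = -v\tal + j\pi$. Then
$$D(v, \tal, j) = \sum_{\tbe \in \Inv(s_{\tal})} \left( j\langle \tal, \tbe \rangle + 1 - \chi(v\tbe) - \chi(v\tbe') \right).$$
If $\alpha > 0$, every term is nonnegative, and the term for $\tbe = \tal$ is $2(j - \chi(v\tal)) + 1 \geq 1$. If $\alpha < 0$, then $D(v, \tal, j) \leq -1$.
\end{lem}

\begin{proof}
The reflection $s_{\tal}$ permutes the positive roots outside $\Inv(s_{\tal})$, so $v$ and $vs_{\tal}$ invert equally many of them. A root $\tbe \in \Inv(s_{\tal})$ contributes $1 - \chi(v\tbe)$ to $\ell(v)$ and $\chi(v\tbe')$ to $\ell(vs_{\tal})$. Pairing $\rho - s_{\tal}\rho$ with $\tal$ and using \eqref{standard} gives $\langle \tal, 2\rho \rangle = \sum_{\tbe \in \Inv(s_{\tal})} \langle \tal, \tbe \rangle$. This proves the formula.

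Let $\alpha > 0$, that is, $j \geq \chi(v\tal)$. In each term $\langle \tal, \tbe \rangle \geq 1$ by \eqref{prime}, so the terms are nonnegative if $j \geq 1$. If $j = 0$, then $v\tbe + v\tbe'$ is a positive multiple of the negative root $v\tal$. At most one of $v\tbe, v\tbe'$ is then positive, and the terms are again nonnegative. The term for $\tal$ is as stated because $\tal' = \tal$.

If $\alpha < 0$, apply the positive case to $-\alpha = -(vs_{\tal})\tal - j\pi$ and use the identity $D(v, \tal, j) = -D(vs_{\tal}, \tal, -j)$.
\end{proof}

\begin{cor}\label{mono}
If $y < x$, then $h(y) \leq h(x) - 1$. In particular, the Bruhat order is antisymmetric.
\end{cor}

\begin{proof}
We may assume that $x = s_\alpha y$, where $\alpha$ and $y^{-1}\alpha$ have the same sign. Choose a factorization $y = vX^\mu u^{-1}$ of value $h(y)$. After replacing $\alpha$ by $-\alpha$ if necessary, $\alpha = -v\tal + j\pi$ with $\tal > 0$. Now apply \eqref{image}, \eqref{two}, and \eqref{AB} to $y$. One of the roots $\alpha$ and $-y^{-1}\alpha$ is negative, so $A \leq -1$ or $B \leq -1$ by Lemma \ref{sum}. Hence $x$ has a factorization of value at least $h(y) + 1$.
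\end{proof}

\subsection{Doubling}

For $\alpha \in I(x)$, the \textbf{length difference set} of Muthiah and Orr is
$$L_{x,\alpha} = \{\beta : \beta \in I(x) \text{ and } \beta' \in I(x)\}.$$
It contains $\alpha$. The statement of the next lemma follows from the two main theorems of \cite{MO}, but we prove it directly. Excluding a cover by a short chain of reflections is a known device \cite{Dy, MO, P}. What we add is that the failure of two such chains produces a new element of $L_{x,\alpha}$, so the argument can be repeated.

\begin{lem}\label{double}
Let $\alpha \in I(x)$. If $y = s_\alpha x$ is a cocover of $x$, then $L_{x,\alpha} = \{\alpha\}$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{closed}
\beta \in L_{x,\alpha} \implies \beta^* := -s_\beta \alpha \in L_{x,\alpha}.
\end{equation}
Since $y^{-1}\beta = -x^{-1}\beta'$ and $y^{-1}\beta' = -x^{-1}\beta$ are positive, we have
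$$y < s_\beta y, \qquad y < s_{\beta'}y, \qquad s_\beta x < x.$$
Put $\gamma = s_\beta \alpha$.
\begin{itemize}
\item If $\gamma > 0$, then $\gamma \in I(s_\beta x)$, so $s_\beta y = s_\gamma s_\beta x < s_\beta x$.
\item If $x^{-1}\gamma < 0$, then $\alpha \in I(s_\beta x)$, so $s_{\beta'}y = s_\alpha s_\beta x < s_\beta x$.
\end{itemize}
Either case gives $y < s_\beta x < x$, which is impossible. Thus $\beta^* = -\gamma \in I(x)$. The same argument applies to $\beta'$, and $(\beta')^* = s_\alpha s_\beta \alpha = (\beta^*)'$. This proves \eqref{closed}.

Now let $\beta \in L_{x,\alpha}$ and $c = \langle \alpha, \beta \rangle$, so that $c \geq 1$ and
$$\beta' = c\alpha - \beta, \qquad \beta^* = c\beta - \alpha.$$
Both roots are positive, so $c \neq 1$. By the Cauchy--Schwarz inequality, $c = 2$ and $\beta$ has the same finite part as $\alpha$. Writing $\beta = \alpha + \theta$ with $\theta = r\delta + m\pi$, we get $\beta' = \alpha - \theta$ and $\beta^* = \alpha + 2\theta$. By \eqref{closed} and induction,
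$$\alpha \pm 2^t\theta \in I(x) \qquad \text{for all } t \geq 0.$$
The coefficient of $\pi$ must therefore vanish in both $\theta$ and $x^{-1}\theta$. These coefficients are $m$ and $m + lr$, where $l > 0$ is the level of $x$. So $\theta = 0$.
\end{proof}

The following consequence is not needed for the classification. Its proof is a short form of Welch's corner argument.

\begin{cor}\label{finite}
An element $x \in W$ of level $l > 0$ has finitely many cocovers, and every interval $[y, x]$ is finite.
\end{cor}

\begin{proof}
Write $x = X^\mu u^{-1}$, and give a root $\alpha = -\tal + j\pi$ the coordinates $(j, k)$ of \eqref{member}. If $\alpha \in I(x)$ and $\tal = \nu + r\delta$, then $j, k \geq 0$ and $j + k = \langle \mu, \nu \rangle + lr$. So only finitely many $\alpha \in I(x)$ have $r$ below a given bound.

For large $r$ we have $j + k > 2l$, and the roots $\tal, \tal \pm \delta$ and their images under $u$ are positive. For these three affine roots, \eqref{member} reads $j \geq 1$, $k \geq 0$. If $k > l$, then $\alpha \pm \delta$ both lie in $I(x)$, having coordinates $(j, k \mp l)$. Otherwise $j > l$, and $\alpha \pm (\delta - l\pi)$ both lie in $I(x)$, having coordinates $(j \mp l, k)$. In either case $L_{x,\alpha} \neq \{\alpha\}$. By Lemma \ref{double}, $x$ has finitely many cocovers.

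By Corollary \ref{mono}, every element of $[y, x]$ is reached from $x$ by passing to a cocover at most $h(x) - h(y)$ times. Hence $[y, x]$ is finite.
\end{proof}

\subsection{Classification}

\begin{thm}\label{main}
Suppose that $\langle \zeta, \alpha_i \rangle \geq 2$ for every affine simple root $\alpha_i$. Take $v, w \in W_{\aff}$ and a positive double affine root $\alpha = -v\tal + j\pi$, and put $x = X^{v\zeta}w$. The element $y = s_\alpha x$ is a cocover of $x$ exactly in the following cases:
\begin{enumerate}
\item $j = 0$ and $\ell(v) = \ell(v s_{\tal}) + 1$;
\item $j = 1$ and $\ell(v) = \ell(v s_{\tal}) + 1 - \langle \tal, 2\rho \rangle$;
\item $j = \langle \zeta, \tal \rangle$ and $\ell(w^{-1} v s_{\tal}) = \ell(w^{-1} v) + 1$;
\item $j = \langle \zeta, \tal \rangle - 1$ and $\ell(w^{-1} v s_{\tal}) = \ell(w^{-1} v) + 1 - \langle \tal, 2\rho \rangle$.
\end{enumerate}
\end{thm}

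\begin{proof}
Put $u = w^{-1}v$, so that $x = vX^\zeta u^{-1}$. Let $k = \langle \zeta, \tal \rangle - j$, and let $A$ and $B$ be as in \eqref{AB}. Cases (1) and (2) say that $j \in \{0, 1\}$ and $A = 1$. Cases (3) and (4) say that $k \in \{0, 1\}$ and $B = 1$.

\smallskip
\emph{Suppose that one of the four cases holds.} If $\tal$ were negative, we would have $k < 0$, and also $A = D(v, -\tal, -j) < 0$ by Lemma \ref{sum} applied to $-\alpha$. So $\tal > 0$. The root $-x^{-1}\alpha = u\tal + k\pi$ is positive: in cases (1) and (2) because $k \geq 2 - j \geq 1$, and in cases (3) and (4) by Lemma \ref{sum}, because $B > 0$. Thus $y < x$. By Lemma \ref{max}, one of the factorizations \eqref{two} of $y$ has value $h(x) - 1$. So $h(y) \geq h(x) - 1$, and Corollary \ref{mono} leaves no room between $y$ and $x$.

\smallskip
\emph{Suppose that $y$ is a cocover of $x$.} Then $\alpha \in I(x)$, so $j, k \geq 0$ and hence $\tal > 0$. Lemma \ref{double} gives $L_{x,\alpha} = \{\alpha\}$. For $\tbe \in \Inv(s_{\tal})$ put $c = \langle \tal, \tbe \rangle \geq 1$. By Lemma \ref{sum}, $A$ and $B$ are the sums over $\Inv(s_{\tal})$ of the nonnegative integers
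$$a(\tbe) = cj + 1 - \chi(v\tbe) - \chi(v\tbe'), \qquad b(\tbe) = ck + 1 - \chi(-u\tbe) - \chi(-u\tbe').$$
We claim that
\begin{equation}\label{claim}
a(\tbe) = 0 \ \text{ or } \ b(\tbe) = 0 \qquad \text{for each } \tbe \in \Inv(s_{\tal}) \setminus \{\tal\}.
\end{equation}
By \eqref{member}, the $m$ with $-v\tbe + m\pi \in I(x)$ form the interval of integers
$$J(\tbe) = \big[\chi(v\tbe), \ \langle \zeta, \tbe \rangle - \chi(-u\tbe)\big].$$
This interval is nonempty since $\langle \zeta, \tbe \rangle \geq 2$, and so is $J(\tbe')$. Using $\tbe + \tbe' = c\tal$, we find
$$J(\tbe) + J(\tbe') = \big[cj + 1 - a(\tbe), \ cj - 1 + b(\tbe)\big].$$
If $a(\tbe)$ and $b(\tbe)$ are both positive, then $cj = m + m'$ with $m \in J(\tbe)$ and $m' \in J(\tbe')$. The roots $\beta = -v\tbe + m\pi$ and $\beta' = -v\tbe' + m'\pi$ then lie in $I(x)$. So $\beta \in L_{x,\alpha}$, which forces $\tbe = \tal$. This proves \eqref{claim}.

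The roots $\alpha + \pi$ and $\alpha - \pi = (\alpha + \pi)'$ do not both lie in $I(x)$. By \eqref{member}, either $j = \chi(v\tal)$ or $k = \chi(-u\tal)$. In the first case $j \in \{0, 1\}$ and $a(\tal) = 1$. If $\Inv(s_{\tal})$ contains a root $\tbe \neq \tal$, then $\tal$ is not simple, so $j + k \geq 4$ and $k \geq 3$. Then $b(\tbe) > 0$, and $a(\tbe) = 0$ by \eqref{claim}. Hence $A = 1$, and (1) or (2) holds. In the second case, exchanging $(j, a)$ with $(k, b)$ gives $k \in \{0, 1\}$ and $B = 1$, so (3) or (4) holds.
\end{proof}

\begin{rem}
Theorem \ref{main} also contains Welch's first classification \cite[Theorem 1.1]{W1}, which assumes $\langle \zeta, \alpha_i \rangle \geq 2(M + 1)$ for a certain $M \geq 0$. The expressions for $y$ listed there are instances of \eqref{two}.
\end{rem}

\begin{ex}
The bound $2$ cannot be lowered. Let $\zeta$ be dominant and regular with $\langle \zeta, \alpha_i \rangle = 1$ for some $i$, and take $v = 1$, $w = s_{\alpha_i}$, $\tal = \alpha_i$, and $j = 1$. Then (2) holds. However, $k = 0$ and $u\tal < 0$, so $s_\alpha x > x$ by \eqref{member}.
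\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other Root Systems}

Welch \cite{W1} asked about root systems that are not simply laced, and Philippe \cite{P} answered the question. The method above needs only a small change to cover this case.

Take any Kac--Moody root datum. Replace $W_{\aff}$, the affine roots, and $X$ by its Weyl group, real roots, and coweight lattice, and drop the condition on the level. Use coroots in translations and in the first argument of the pairing. Thus $s_{\tal + j\pi} = X^{-j\tal^\vee}s_{\tal}$, the number $\langle \tal, 2\rho \rangle$ becomes $\langle \tal^\vee, 2\rho \rangle$, and $(\tal + j\pi)^\vee$ means $\tal^\vee$ in pairings.

If $x \in W$ and $\alpha \in I(x)$, the coweight $\mu - k\tal^\vee$ in \eqref{two} lies on the segment from $\mu$ to $s_{\tal}\mu$. The Tits cone is convex, so $s_\alpha x \in W$. Descending chains therefore stay in $W$, and the proofs of Lemmas \ref{max} and \ref{sum}, Corollary \ref{mono}, and \eqref{closed} are unchanged.

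\begin{prop}\label{general}
Lemma \ref{double} and Theorem \ref{main} hold for every Kac--Moody root datum.
\end{prop}

\begin{proof}
The deduction of Theorem \ref{main} from the lemmas does not depend on the type, so only the last paragraph of the proof of Lemma \ref{double} has to be replaced.

We first check that $L_{x,\alpha}$ is finite. Write $x = vX^\zeta u^{-1}$ with $\zeta$ dominant, and let $-v\tbe + m\pi \in L_{x,\alpha}$. By \eqref{member}, each $\tbe$ allows finitely many $m$. Moreover, if $\tbe$ or $\tbe'$ is negative, then \eqref{member} shows that $u$ makes it positive, which leaves finitely many choices. Otherwise $\tbe$ lies in the finite set $\Inv(s_{\tal})$.

Let $K$ be the set of $\beta \in L_{x,\alpha} \setminus \{\alpha\}$ with $\langle \alpha^\vee, \beta \rangle = \langle \beta^\vee, \alpha \rangle$. It is stable under $\beta \mapsto \beta'$. It also contains $\beta^*$ for every $\beta \in L_{x,\alpha} \setminus \{\alpha\}$. Indeed, $\beta^* \in L_{x,\alpha}$ by \eqref{closed}, $\beta^* \neq \alpha$ because $\beta$ is not proportional to $\alpha$, and both pairings of $\beta^*$ with $\alpha$ equal $\langle \alpha^\vee, \beta \rangle \langle \beta^\vee, \alpha \rangle - 2$. So it suffices to show that $K$ is empty.

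Order vectors lexicographically by their coefficients on $\pi, \alpha_0, \dotsc, \alpha_n$; this agrees with the positivity of roots. Suppose $\beta$ is the largest element of $K$, and let $c$ be the common value of its two pairings with $\alpha$. As before, $\beta' = c\alpha - \beta$ and $\beta^* = c\beta - \alpha$ are positive, so $c \geq 2$. Then $2\beta \geq \beta + \beta' \geq 2\alpha$, so $\beta > \alpha$. Hence $\beta^* \geq 2\beta - \alpha > \beta$, a contradiction.
\end{proof}

\begin{rem}
Muthiah and Orr \cite{MO} proved, for every Kac--Moody root datum, that their length function satisfies $\ell(x) - \ell(s_\alpha x) = |L_{x,\alpha}|$ whenever $\alpha \in I(x)$. By Proposition \ref{general}, it follows that $y < x$ is a cocover if and only if $\ell(x) - \ell(y) = 1$. This is the grading theorem conjectured in \cite{MO} and first proved in general by Philippe \cite{P}.
\end{rem}

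\begin{thebibliography}{BKP}

\bibitem[BKP]{BKP} A. Braverman, D. Kazhdan, and M. Patnaik, \emph{Iwahori--Hecke algebras for $p$-adic loop groups}, Invent. Math. \textbf{204} (2016), 347--442.

\bibitem[D]{D} L. Dean, \emph{The quantum Bruhat graph for $\widehat{SL}_2$ and double affine Demazure products}, arXiv:2411.14170.

\bibitem[Dy]{Dy} M. Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. \textbf{78} (1991), 185--191.

\bibitem[HP]{HP} A. H\'ebert and P. Philippe, \emph{Quantum roots for Kac--Moody root systems and finiteness properties of the Kac--Moody affine Bruhat order}, arXiv:2405.12559.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[LS]{LS} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. \textbf{204} (2010), 49--90.

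\bibitem[Mi]{Mi} E. Mili\'cevi\'c, \emph{Maximal Newton points and the quantum Bruhat graph}, arXiv:1606.07478.

\bibitem[M]{M} D. Muthiah, \emph{On Iwahori--Hecke algebras for $p$-adic loop groups: double coset basis and Bruhat order}, Amer. J. Math. \textbf{140} (2018), 221--244.

\bibitem[MO]{MO} D. Muthiah and D. Orr, \emph{On the double-affine Bruhat order: the $\varepsilon = 1$ conjecture and classification of covers in ADE type}, Algebr. Comb. \textbf{2} (2019), 197--216.

\bibitem[P]{P} P. Philippe, \emph{Grading of affinized Weyl semigroups of Kac--Moody type}, Pacific J. Math. \textbf{332} (2024), 273--320.

\bibitem[S]{S} F. Schremmer, \emph{Affine Bruhat order and Demazure products}, arXiv:2205.02633.

\bibitem[W1]{W1} A. Welch, \emph{Double affine Bruhat order}, arXiv:1911.07235 (2019).

\bibitem[W2]{W2} A. Welch, \emph{Classification of cocovers in the double affine Bruhat order}, Electron. J. Combin. \textbf{29} (2022), no. 4, P4.7.

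\end{thebibliography}

\end{document}
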